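\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{A short proof of the radial projection conjecture \\ in finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the two theorems of Bright, Lund, and
Pham on exceptional radial projections in $\F_q^d$. Each follows by intersecting
with a random affine subspace and applying the Cauchy--Schwarz inequality once.

The constants improve as well. First, if $0<|E|\le q^k$, then at most
$\frac{25}{4}q^k$ points see $E$ along at most $|E|/10$ lines. This gives the
conjecture of Lund, Pham, and Thu with its original range and constants. Second,
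if $|E|\ge 30q^k$ and $0<M\le q^k/4$, then fewer than $2q^kM|E|^{-1}$ points see
$E$ along at most $M$ lines. The method also shows that every set of at least
$\frac43q^k$ points determines at least $q^k/4$ directions from one of its own
points.
\end{abstract}

\section{Introduction}

Given a set $E\subseteq\F_q^d$ and a point $y\in\F_q^d$, the \emph{radial
projection} $\pi^y(E)$ is the set of lines that join $y$ to a point of
$E\setminus\{y\}$. There are at most $|E|$ such lines, and there can be far
fewer. For instance, when $E$ lies in an affine $k$-plane, all $q^k$ points $y$
of that plane satisfy $|\pi^y(E)|<2q^{k-1}$.

The first theorem says that a set of at most $q^k$ points cannot have many more
exceptional centers than it has in this example.

\begin{theorem}\label{th:small}
Let $k$ be a positive integer, let $E\subseteq\F_q^d$ be nonempty, and let
$M\ge0$. If
\[\delta:=1-\frac{M}{|E|}-\frac{|E|}{2q^k}>0,\]
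then
\[\#\{y\in\F_q^d:|\pi^y(E)|\le M\}\le\delta^{-2}q^k.\]
\end{theorem}

Lund, Pham, and Thu \cite[Conjecture 1.6]{LPT} conjectured that, for
$q^{k-1}<|E|\le q^k$, at most $10q^k$ points satisfy $|\pi^y(E)|<|E|/10$. They
settled the case $k=d-1$ for $|E|\le q^k/100$. Bright, Lund, and Pham
\cite[Theorem 1.1]{BLP} treated every $k$, with different constants: they
obtained the bound $40q^k$ for $q^{k-1}\le|E|\le q^k/100$ and $M=|E|/50$.

Under the hypotheses of \cite{BLP} we have $\delta\ge39/40$, so
Theorem~\ref{th:small} gives their result with $1.06$ in place of $40$. For
$|E|\le q^k$ and $M=|E|/10$ we have $\delta\ge2/5$, so it also gives the
conjecture as originally stated, with the bound $\frac{25}{4}q^k$.

The second theorem is for sets that are too large to fit in a $k$-plane.

\begin{theorem}\label{th:large}
Let $k$ be a positive integer, let $E\subseteq\F_q^d$ be nonempty, and let
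$0<M\le q^k$. If
\[\eta:=\Bigl(1-\frac{M}{q^k}\Bigr)^2-\frac{q^k}{|E|}>0,\]
then
\[\#\{y\in\F_q^d:|\pi^y(E)|\le M\}\le\eta^{-1}q^kM|E|^{-1}.\]
\end{theorem}

For $|E|\ge30q^k$ and $M\le q^k/4$ we have
$\eta\ge\frac9{16}-\frac1{30}>\frac12$, so there are fewer than $2q^kM|E|^{-1}$
exceptional points. This contains \cite[Theorem 1.2]{BLP}, which has $300$ in
place of $2$ and also assumes $|E|\le q^{k+1}$ and $M\ge|E|/q$. For $k=d-1$, a
bound of this form goes back to \cite[Theorem 1.1]{LPT}.

\subsection{An application of the method to pinned directions}

Iosevich, Morgan, and Pakianathan \cite{IMP} studied the directions determined by
a set of more than $q^k$ points of $\F_q^d$. In the pinned problem, all the
directions must come from a single point of the set. By
\cite[Theorem 1.3]{BLP}, some $y\in E$ has $|\pi^y(E)|\ge q^k/4$ once
$|E|>30q^k$. The simplest form of our argument shows that $|E|\ge\frac43q^k$ is
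enough.

\begin{theorem}\label{th:pinned}
For every positive integer $k$ and every nonempty $E\subseteq\F_q^d$,
\[\frac1{|E|}\sum_{y\in E}|\pi^y(E)|\ge q^k\Bigl(1-\frac{q^k}{|E|}\Bigr).\]
\end{theorem}

\begin{proof}
Take a uniformly random linear map $A:\F_q^d\to\F_q^k$, and call $y\in E$
\emph{isolated} if no other point of $E$ has image $Ay$. If $y$ is not isolated,
then $A$ is constant on some line of $\pi^y(E)$, and for each line this has
probability $q^{-k}$. There are never more than $q^k$ isolated points, so taking
expectations gives $\sum_{y\in E}\bigl(1-q^{-k}|\pi^y(E)|\bigr)\le q^k$. This
rearranges to the claim.
\end{proof}

\subsection{Main ideas}

Let $T$ be the set of exceptional points. The proof in \cite{BLP}, which to our
knowledge is the only earlier one for general $k$, has three stages. A
preliminary bound on $|T|$ is taken from \cite{LPT}. Next, a random projection to
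$\F_q^{k+1}$ is shown to keep both $E$ and $T$ large. Finally, the theorems of
\cite{LPT} for $k=d-1$, each of which rests on its own point--line count, are
applied to the images.

We instead count directly in $\F_q^d$, using the solution set $\Lambda$ of $k$
random affine equations. Only two of its properties matter: points belong to it
pairwise independently, and it contains the line through any two of its points.
Let $e$ and $t$ be the numbers of points of $E$ and $T$ in $\Lambda$. An
exceptional point sees $E$ along few lines, so when $\Lambda$ passes through it,
the points of $E$ enter $\Lambda$ in clusters. This makes $t$ correlated with
$\max(e-1,0)$. Pairwise independence bounds the second moments of both variables,
and Theorem~\ref{th:small} follows. For Theorem~\ref{th:large}, we correlate $e$
with the number of exceptional points that see a point of $E$ inside $\Lambda$.
No preliminary bound, dimension reduction, or base case is needed.

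The closest earlier argument is that of \cite[Section 4]{LPT}. From it we take
the plan of counting pairs in $E\times T$, and of using the variance of $T$ when
$E$ is small and the variance of $E$ when $E$ is large. For $k=d-1$, our proof of
Theorem~\ref{th:large} is essentially theirs. What we add is the replacement of
lines by flats of codimension $k$, and the weight $\max(e-1,0)$, which removes
their division of the lines into three classes.

The use of a random subspace in this problem is due to \cite{BLP}. The moment
formulas of Section~\ref{sec:facts} are standard. Versions of them appear in the
work of Murphy and Petridis \cite{MP} for lines, and of Chen \cite{Chen} and Lund
and Zhang \cite{LZ} for flats; the underlying independence is familiar from
universal hashing \cite{CW}.

\subsection{Discussion}

Two examples show that little is lost in Theorem~\ref{th:small}. First, fix $k$,
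let $q\to\infty$, and let $E$ consist of $\lfloor q^{k-1/2}\rfloor$ points of a
$k$-plane. With $M=2q^{k-1}$ there are at least $q^k$ exceptional points, and the
theorem allows $(1+o(1))q^k$. Hence the leading constant is optimal.

Second, let $k=1$ and let $E=\{(s,s^2):s\in\F_q\}$. For fixed $c<1/2$, the
theorem gives $O(q)$ points with $|\pi^y(E)|\le cq$. The chord with parameters
$s\ne s'$ passes through $y=(y_1,y_2)$ exactly when
$(s-y_1)(s'-y_1)=y_1^2-y_2$. For $y\notin E$, this relation pairs off all but at
most three points of $E$. Thus $q^2-q$ points satisfy $|\pi^y(E)|\le(q+3)/2$, and
the coefficient $1/2$ in the definition of $\delta$ cannot be lowered in general.

For the Euclidean counterparts of Theorems~\ref{th:small} and~\ref{th:large}, see
Bright and Gan \cite{BG} and Orponen, Shmerkin, and Wang \cite{OSW}. Bright
\cite[Section 3.3.3]{Bright} adapts the Fourier method of \cite{BG} to reprove
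\cite[Theorem 1.1]{LPT} over prime fields, with weaker constants.

\section{Notation and basic facts about random flats}\label{sec:facts}

Put $\rho=q^{-k}$. Choose a $k\times d$ matrix $A$ over $\F_q$ and a vector
$b\in\F_q^k$ uniformly and independently, and let
\[\Lambda=\{x\in\F_q^d:Ax=b\}.\]
We do not require $A$ to have full rank, and $\Lambda$ may be empty.

If $x\ne y$, then $A(y-x)$ is uniform in $\F_q^k$, and $Ax-b$ is uniform for each
fixed $A$. Hence a given point lies in $\Lambda$ with probability $\rho$, and two
given distinct points both do so with probability $\rho^2$. Two distinct points
lie in $\Lambda$ exactly when the line through them does, so
\begin{equation}\label{eq:line}
\Pr(\ell\subseteq\Lambda)=\rho^2\qquad\text{for every line }\ell.
\end{equation}
For any $S\subseteq\F_q^d$, the number $s=|S\cap\Lambda|$ is a sum of $|S|$
pairwise independent indicators of mean $\rho$. Therefore
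\begin{equation}\label{eq:moments}
\Ex[s(s-1)]\le\rho^2|S|^2
\qquad\text{and}\qquad
\Ex\bigl[(s-\rho|S|)^2\bigr]\le\rho|S|.
\end{equation}

\section{Proof of Theorems \ref{th:small} and \ref{th:large}}

Let $T=\{y\in\F_q^d:|\pi^y(E)|\le M\}$, which we may assume is nonempty. We may
also assume that $|E|\ge2$. Indeed, $\eta>0$ forces $|E|>q^k$, while if $|E|=1$
and $\delta>0$, then $M<1$ and $T=E$.

Put $e=|E\cap\Lambda|$ and $t=|T\cap\Lambda|$, and let $w$ be the number of
points $y\in T$ for which $\Lambda$ contains at least one line of $\pi^y(E)$.
Each such $y$ lies in $\Lambda$, so $0\le w\le t$. Both proofs start from the
following two estimates.

\begin{lemma}\label{lem:count}
We have $\Ex[w]\le\rho^2M|T|$ and $\Ex[ew]\ge\rho^2|E||T|$.
\end{lemma}

\begin{proof}
By \eqref{eq:line} and the union bound, each $y\in T$ is counted by $w$ with
probability at most $\rho^2M$. This gives the first inequality.

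For each $(x,y)\in E\times T$, fix a line of $\pi^y(E)$ that passes through $x$.
(If $x=y$, any line of $\pi^y(E)$ will do, and there is one because $|E|\ge2$.)
With probability $\rho^2$ this line lies in $\Lambda$, and then $x$ is counted by
$e$ and $y$ is counted by $w$. Summing over $(x,y)$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
Since $w^2=w+w(w-1)\le w+t(t-1)$, Lemma~\ref{lem:count} and \eqref{eq:moments}
give $\Ex[w^2]\le\rho^2|T|(M+|T|)$. By Lemma~\ref{lem:count} on the left, and
Cauchy--Schwarz with \eqref{eq:moments} on the right,
\[(1-\rho M)\rho^2|E||T|
\le\Ex\bigl[(e-\rho|E|)\,w\bigr]
\le\sqrt{\rho|E|\cdot\rho^2|T|(M+|T|)}.\]
The left side is nonnegative. Squaring and dividing by $\rho^3|E||T|$ gives
\[(1-\rho M)^2\rho|E||T|\le M+|T|,\]
which is the required inequality $\eta\rho|E||T|\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}]
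Let $u=\max(e-1,0)$. As $e$ is a nonnegative integer, both $2u$ and $u^2$ are at
most $e(e-1)$. So \eqref{eq:moments} gives
\[\Ex[u]\le\tfrac12\rho^2|E|^2
\qquad\text{and}\qquad
\Ex[u^2]\le\rho^2|E|^2.\]
Since $tu\ge w(e-1)$, Lemma~\ref{lem:count} gives
$\Ex[tu]\ge\rho^2|T|(|E|-M)$. Hence
\[\Ex\bigl[(t-\rho|T|)\,u\bigr]
\ge\rho^2|T|\Bigl(|E|-M-\tfrac12\rho|E|^2\Bigr)=\delta\rho^2|E||T|.\]
By Cauchy--Schwarz and \eqref{eq:moments}, the left side is at most
$\sqrt{\rho|T|}\cdot\rho|E|$. Thus $\delta\sqrt{\rho|T|}\le1$, that is,
$|T|\le\delta^{-2}q^k$.
\end{proof}

\end{document}
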